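\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\X{\mathcal X}
\def\Y{\mathcal Y}
\def\V{\mathcal V}
\def\QQ{\mathcal Q}
\def\q{\mathbf q}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}
\title[Zariski equisingularity up to normalization]{Simultaneous resolution implies Zariski equisingularity up to normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X_t,0)$ be a family of isolated singularities, of any dimension $n$ and any codimension, which is simultaneously resolved by blowing up centres over the singular point. We prove that it admits a finite bimeromorphic map onto a family of hypersurfaces in $\C^{n+1}$ which is Zariski equisingular in generic coordinates. Thus the implication from simultaneous resolution to Zariski equisingularity, which fails by an example of Brian\c con and Speder, holds up to normalization. As an application, a family of 2-dimensional ICIS is topologically trivial if and only if it is the normalization of a generically Zariski equisingular family of surfaces in $\C^3$. This happens exactly when it carries a family of $\mathscr A$-finite maps to the plane whose discriminants have constant Milnor number.
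\end{abstract}

\maketitle

\section{Introduction}

Let $(X_t,0)$ be a holomorphic family of isolated singularities of dimension $n$, with total space $(\X,0)$. There are two classical analytic ways of saying that the singularity does not change with $t$. One asks for a simultaneous resolution of all the members. The other, due to Zariski \cite{Z}, applies to hypersurfaces in $\C^{n+1}$. One projects to $\C^n$, takes the discriminant, projects it to $\C^{n-1}$, and so on, and asks that none of these discriminants degenerate at $t=0$. This condition implies topological triviality \cite{V} and, when the projections are generic, the Whitney conditions \cite{S}.

For reduced plane curves, the following statements are equivalent (see \cite{L,T}):
\begin{enumerate}
\item $X_t$ is topologically trivial,
\item the Milnor number $\mu(X_t,0)$ is constant,
\item $X_t$ has a simultaneous resolution,
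\item $X_t$ is Zariski equisingular for generic projections.
\end{enumerate}

From dimension two on, (4) does not follow from the other conditions. The family $z^3+tx^4z+y^6+x^6=0$ of Brian\c con and Speder \cite{BS2} satisfies (1), (2) and (3), but not (4). For this reason Lipman \cite{L} records the implication from (3) to (4) as false and asks only about the opposite one. For surfaces, the gap has been measured. Nu\~no-Ballesteros, Or\'efice-Okamoto and Tomazella \cite{NOT} proved that a family of 2-dimensional isolated complete intersection singularities (ICIS) is Zariski equisingular for a generic linear projection exactly when it is Whitney equisingular and the projection has constant numbers of cusps and double folds. For surfaces in $\C^3$, see \cite{BH} and, for non-isolated singularities, \cite{PP3}.

The aim of this paper is to show that, in every dimension, the failure of the implication from (3) to (4) comes only from the choice of a hypersurface model. Theorem \ref{main} says the following: \emph{a family of isolated singularities with a simultaneous resolution admits a finite bimeromorphic map onto a generically Zariski equisingular family of hypersurfaces.} In particular, if $\X$ is normal, it is the normalization of such a family. The map is given by $n+1$ general elements of a power of the ideal that is blown up, and the exponent depends only on $n$. Its image has non-isolated singularities in general.

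For families of 2-dimensional ICIS we obtain a characterization (Theorem \ref{surfaces}). Such a family is topologically trivial if and only if it is the normalization of a generically Zariski equisingular family in $\C^3$, or of a bi-Lipschitz trivial one. In the setting of \cite{NOT}, this happens if and only if $\mu(\Delta_t)$ is constant for some family of $\mathscr A$-finite maps $(X_t,0)\to(\C^2,0)$ with discriminants $\Delta_t$. Together with a recent preprint on the $\mu$-constant problem \cite{O}, this restores the whole list above for surfaces in $\C^3$, with (4) read up to normalization. Fern\'andez de Bobadilla and Pe Pereira \cite{FP} also compare a family of surfaces in $\C^3$ with its normalization, but they start from a given hypersurface, whereas here it has to be found. We do not treat Lipman's question on the opposite implication in higher dimensions.

It is classical that a family is Zariski equisingular near a \emph{general} value of the parameter \cite{V,P}. The difficulty is to obtain this at the prescribed value $t=0$, with no classification of the singularities of the iterated discriminants at hand. We show that, on the resolution, the discriminants are described by polynomial equations with rational coefficients in a multijet of the map. The equations do not involve $t$, and the size of the multijet is bounded in terms of $n$. A general map is transverse to all such equations at once, so we never need to know them. The argument descends from Mather's theorem on generic projections \cite{M}. The extension of multijets across the diagonals by interpolation appears in \cite{GY}, and the idea of imposing all the dimension conditions defined over $\Q$ at once is borrowed from Zilber's generic functions \cite{Zi}.

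In the last section we apply the theorem to deformations of non-negative weight of weighted homogeneous ICIS, which include the examples of Brian\c con and Speder.

\section{Zariski equisingularity and simultaneous resolution}

This section fixes the two notions to be compared. Throughout, the parameter is $t\in(\C^l,0)$, and $T$ denotes the section $\C^l\times\{0\}$ of any space $\C^l\times\C^N$. All maps and trivializations of families preserve $t$ and $T$.

Let $\V\subset(\C^l\times\C^{n+1},0)$ be a reduced hypersurface, with coordinates $(t,y_1,\dots,y_{n+1})$, and put $D_{n+1}=\V$. Suppose that $D_i\subset(\C^l\times\C^i,0)$ has been defined, is a hypersurface or empty, and satisfies
\begin{equation}\tag{$Z_i$}
D_i\cap\{y_1=\dots=y_{i-1}=0\}\subset T.
\end{equation}
Then the projection which forgets $y_i$ is finite on $D_i$. We define $D_{i-1}$ as the zero set of the discriminant of the reduced Weierstrass polynomial of $D_i$ in $y_i$. It is the set over which $D_i$ is not an unramified covering.

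\begin{defi}\label{ZE}
The family $\V$ is \emph{Zariski equisingular} in the coordinates $y$ if $(Z_i)$ holds for $i=n+1,\dots,1$ (see \cite{P}).

Let $\mathcal P_d$ be the variety of polynomial maps $(\C^{n+1},0)\to(\C^{n+1},0)$ of degree at most $d$ with invertible linear part. We call $\V$ \emph{generically Zariski equisingular} if, for every $d\geq1$, it is Zariski equisingular in the coordinates $\psi(y)$ for all $\psi$ in a non-empty Zariski open subset of $\mathcal P_d$.
\end{defi}

The case $d=1$ is Zariski equisingularity for generic linear projections. For surfaces, this case is already equivalent to Zariski's own generic notion; see \cite{PP3}, where a version of the second part of the next lemma can also be found.

\begin{lem}\label{open}
\begin{enumerate}
\item Zariski equisingularity in given coordinates is preserved by taking a union of irreducible components and by restricting to a smooth subspace of the parameter space.
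\item Suppose that $\{(\psi,t,\psi(y)):(t,y)\in\V\}$, as a family with parameters $(\psi,t)\in\mathcal P_d\times\C^l$, is Zariski equisingular at one point $(\psi_0,0)$. Then $\V$ is Zariski equisingular in the coordinates $\psi(y)$ for all $\psi$ in a Zariski open neighbourhood of $\psi_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Both operations in (1) take unramified coverings to unramified coverings. By descending induction, the new discriminants are contained in the old ones.

For (2), let $D_i$ denote the discriminants of the enlarged family. We construct equations $\Phi_i(\psi,t,y_1,\dots,y_i)$ for them, whose Taylor coefficients in $(t,y)$ are regular functions on a Zariski open neighbourhood $U$ of $\psi_0$. We start with $\Phi_{n+1}=\Phi(t,\psi^{-1}(y))$, where $\Phi$ defines $\V$.

By $(Z_i)$ at $\psi_0$, we have $\Phi_i(\psi,t,0,y_i)=y_i^{b}v(\psi,t,y_i)$ with $v(\psi_0,0,0)\ne0$. The divisibility by $y_i^b$ holds over all of $U$, because $U$ is irreducible. After removing from $U$ the zeros of $v(\psi,0,0)$, condition $(Z_i)$ holds at every point of $U$. The Weierstrass polynomial of $\Phi_i$ then has Taylor coefficients regular on $U$. So does its first generalized discriminant which is not identically zero. This is a non-zero constant times the discriminant of the reduced polynomial (see \cite[Appendix]{PP3}), and we take it as $\Phi_{i-1}$. At the end we fix $\psi\in U$ and apply (1).
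\end{proof}

Now let $(\X,0)\subset(\C^l\times\C^N,0)$ be a reduced germ of pure dimension $l+n$ containing $T$, with $n\ge1$, and let $X_t$ be its fibres.

\begin{defi}\label{SR}
A \emph{simultaneous resolution} of $\X$ is the blow-up $\rho:\Y\to\X$ of an ideal $I\subset\mathscr O_{\X,0}$ with zero set $T$, with the following property. At each point of $E=\rho^{-1}(0)$, the space $\Y$ is smooth and has local coordinates $(t,z_1,\dots,z_n)$ in which $\rho^{-1}(T)$ is a union of hyperplanes $z_\nu=0$.
\end{defi}

This is a simultaneous resolution in the weak sense, since only the reduced exceptional divisor is involved. It forces $\X\setminus T$ to be smooth over $\C^l$, so the $X_t$ have isolated singularities. A finite composition of blow-ups with centres over $T$ is the blow-up of a single ideal with zero set $T$, so such compositions are allowed.

\section{Generic maps on a resolution}

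In this section and the next, we fix a simultaneous resolution and an integer
$$
m\ge\bigl(2^n(n+1)\bigr)^n.
$$
We write $Y$ for the fibre of $\Y$ over $t=0$, and $\Y^k$ for the fibre product of $k$ copies of $\Y$ over $\C^l$. Cover the compact set $E$ by finitely many charts as in Definition \ref{SR}, each a product of polydiscs. On each of them $I\mathscr O_\Y$ is generated by a monomial $z^a$. To each point of $E$ we assign, once and for all, one chart containing it.

We consider maps
$$
f=(\varphi_1,\dots,\varphi_{n+1}):(\X,0)\to(\C^{n+1},0),\qquad \varphi_j\in I^m,
$$
and we put $f_t=f|_{X_t}$ and $F=(t,f)$. In a chart, we have
$$
\varphi_j\circ\rho=z^{ma}u_j(t,z)
$$
with $u_j$ holomorphic.

We need a multijet which remains defined when its points collide. Let $u(t,z)$ be holomorphic near $(0,q)$, and let $\xi_1,\dots,\xi_k$ be variable points of $\C^n$ near $q$, with coordinates $\xi_{b\nu}$. Put
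$$
P_\nu=\prod_{b=1}^k(z_\nu-\xi_{b\nu}),\qquad \nu=1,\dots,n.
$$
By Weierstrass division, for each $r\ge1$ there is a unique polynomial $R^ru$ in $z$, of degree less than $kr$ in each variable, such that
$$
u\equiv R^ru \pmod{P_1^r,\dots,P_n^r}.
$$
Its coefficients are holomorphic functions of $(t,\xi)$.

Given $\q=(q_1,\dots,q_k)\in E^k$, divide the indices into \emph{blocks}, putting $b$ and $b'$ together when $q_b=q_{b'}$. The assigned charts give coordinates $(t,\xi_1,\dots,\xi_k)$ on $\Y^k$ near $\q$. We define a holomorphic germ
$$
J^r:(\Y^k,\q)\to\C^L
$$
whose components are the $\xi_{b\nu}$ and, for each block, the coefficients of the polynomials $R^ru_1,\dots,R^ru_{n+1}$ formed with the points and the chart of that block. The parameter $t$ is \emph{not} a component of $J^r$. Let $\QQ^r\subset\mathscr O_{\Y^k,\q}$ be the $\Q$-algebra generated by the components of $J^r$.

\begin{lem}\label{algebra}
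\begin{enumerate}
\item The functions $\varphi_j(\rho(t,\xi_b))$ belong to $\QQ^1$.
\item We have $\QQ^r\subset\QQ^{r+1}$. The pull-back by a projection $\Y^{k'}\to\Y^k$ which forgets some of the points takes $\QQ^r$ into $\QQ^r$.
\item The derivations $\partial/\partial\xi_{b\nu}$ take $\QQ^r$ into $\QQ^{r+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
The $P_\nu$ vanish at $z=\xi_b$, so $u_j(t,\xi_b)$ is the value of $R^1u_j$ there. This gives (1). In (2), the smaller remainder is obtained from the larger by Euclidean division by monic polynomials with coefficients in $\mathbb Z[\xi]$.

For $u=u_j$, the same division gives
$$
u=R^ru+\sum_\nu P_\nu^rh_\nu+\sum_\nu P_\nu^{r+1}v_\nu,
$$
where the $v_\nu$ are holomorphic and the $h_\nu$ are polynomials in $z$ with coefficients in $\QQ^{r+1}$. Let $\partial$ be one of the derivations in (3). Since $\partial u=0$,
$$
\partial R^ru\equiv-r\sum_\nu P_\nu^{r-1}(\partial P_\nu)h_\nu \pmod{P_1^r,\dots,P_n^r}.
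$$
The left side satisfies the degree bounds, so it is the remainder of the right side. Hence its coefficients lie in $\QQ^{r+1}$.
\end{proof}

\begin{defi}\label{generic}
We call $f$ \emph{generic} if, for all $k\le2^n$, $r\le n+1$ and $\q\in E^k$, and for every smooth locally closed subvariety $W\subset\C^L$ defined over $\Q$, the restriction of $J^r$ to $Y^k$ is transverse to $W$ near $\q$.
\end{defi}

This condition involves only $f_0$, so it is preserved when parameters are added. Replacing $f$ by $Af$, with $A\in GL_{n+1}(\Q)$, changes neither the algebras $\QQ^r$ nor the genericity.

\begin{prop}\label{exist}
Let $g_0,\dots,g_s$ generate $I$, let $x_1,\dots,x_N$ be the coordinates of $\C^N$, and let $H\subset I^m$ be the vector space of forms of degree $m$ in the functions $g_i$ and $x_jg_i$. Then every $f\in H^{n+1}$ outside a set of measure zero is generic.
\end{prop}

\begin{proof}
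The manifold $Y$ is embedded in $\C^N\times\mathbb P^s$. Composing with the Segre map, we obtain an embedding in a projective space. In a chart, its homogeneous coordinates are $g_i/z^a$ and $x_jg_i/z^a$. For $h\in H$, the function $h/z^{ma}$ is therefore the local expression of the corresponding section of $\mathscr O(m)$.

Fix $k$, $r$, the blocks and a chart for each block. There are finitely many such choices. For $t=0$, the interpolation formula defines $J^r$ on the whole product of the polydiscs, as a function of $\xi$ and of $f\in H^{n+1}$.

Let $\q\in E^k$ have these blocks and charts. At $\xi=\q$, the remainders record the restriction of a section of $\mathscr O(m)$ to a disjoint union of subschemes $\{P_1^r=\dots=P_n^r=0\}$ of $Y$, one for each block. If the blocks have sizes $k_\beta$, the total length is
$$
\sum_\beta(k_\beta r)^n\le(kr)^n\le m.
$$
A finite subscheme of projective space of length at most $m+1$ imposes independent conditions on forms of degree $m$. Hence the linear map which sends $f$ to its remainders is surjective at $\q$.

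Let $\Omega$ be the open set of those $\xi$ where this map is surjective. Then $(\xi,f)\mapsto J^r$ is a submersion on $\Omega\times H^{n+1}$. By Sard's theorem, for each $W$ and almost every $f$, the map $J^r$ is transverse to $W$ on $\Omega$. Only countably many $W$ are defined over $\Q$, and the result follows.
\end{proof}

Genericity contains the usual transversality conditions away from the origin. We only need the following ones.

\begin{lem}\label{bijet}
If $f$ is generic, then on a small punctured neighbourhood of $0$ in $X_0$:
\begin{enumerate}
\item the pairs of distinct points with the same image under $f_0$ form a manifold of dimension $n-1$, possibly empty;
\item if $n=2$, the Jacobian determinant of $(\varphi_1,\varphi_2)$ vanishes to first order along a smooth curve, and the pairs of distinct points of this curve with the same image in $\C^2$ are isolated.
\end{enumerate}
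\end{lem}

\begin{proof}
We work in $Y^2$ near a point of $E^2$, on the open set where $\xi_1,\xi_2$ are distinct points outside $E$. The functions $u_j$ and $R^2u_j$ have the same 1-jets at the points of the block. So the pair of 1-jets of $f_0\circ\rho$ at $\xi_1,\xi_2$ equals $\Theta\circ J^2$, for a polynomial map $\Theta$ defined over $\Q$.

On this open set $\Theta$ is a submersion. Indeed, $z^a\neq0$ at both points, and polynomials of the allowed degrees realize arbitrary 1-jets there. Hence the pair of 1-jets is transverse to any given smooth subvariety defined over $\Q$. We apply this to the conditions on the rank and on the equality of the images. The compactness of $E^2$ completes the proof.
\end{proof}

\section{Equisingularity of the discriminants}

From now on $f$ is generic, and we always assume $k\le2^n$ and $r\le n+1$. We introduce a class of subsets of $\Y^k$ which cannot degenerate at $t=0$, and we show that it is closed under the operations which produce discriminants.

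\begin{defi}
An analytic set germ $V\subset(\Y^k,\q)$, with $\q\in E^k$, is \emph{$r$-special} if each of its irreducible components is an irreducible component of the zero set of some subset of $\QQ^r$.
\end{defi}

By Lemma \ref{algebra}, an $r$-special germ is also $(r+1)$-special.

\begin{lem}\label{special}
Let $V\subset(\Y^k,\q)$ be irreducible and $r$-special, of dimension $l+e$, and let $g\in\QQ^r$.
\begin{enumerate}
\item The germ $V\cap\{t=0\}$ has dimension $e$. In particular, $e\geq0$.
\item The germ $V\cap\{g=0\}$ is $r$-special.
\item If $g$ vanishes on $V\cap\{t=0\}$, then it vanishes on $V$.
\item If $V'\subset(\Y^{k'},\q')$ is $r$-special and $k+k'\le2^n$, then $V\times_{\C^l}V'$ is $r$-special.
\end{enumerate}
\end{lem}

\begin{proof}
Write $J=J^r$, and let $W\subset\C^L$ be an algebraic set defined over $\Q$, of codimension $c$. Its iterated singular loci decompose it into finitely many smooth subvarieties defined over $\Q$. By genericity,
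\begin{equation}\label{dim}
\dim\bigl(J^{-1}(W)\cap\{t=0\}\bigr)\le nk-c,
\end{equation}
where a negative bound means that the germ is empty. Hence $\dim J^{-1}(W)\le l+nk-c$. If $W$ has pure codimension $c$, each component of $J^{-1}(W)$ has codimension at most $c$, since $J$ is a map between manifolds. In that case, therefore, $J^{-1}(W)$ is empty or has pure codimension $c$.

Now let $W$ be the smallest algebraic set defined over $\Q$ with $V\subset J^{-1}(W)$. It is irreducible over $\Q$, hence pure-dimensional. Since $V$ is special, it is a component of $J^{-1}(W)$. Thus $c=nk-e$, and \eqref{dim} gives $\dim (V\cap\{t=0\})\le e$. This germ contains $\q$ and is cut out in $V$ by $l$ equations, which proves (1).

For (2), we may assume that $g$ does not vanish identically on $V$. Write $g=G\circ J$, where $G$ is a polynomial over $\Q$. Then $W'=W\cap\{G=0\}$ is empty or has pure codimension $c+1$, and the same holds for $J^{-1}(W')$. The components of $V\cap\{g=0\}$ have codimension $c+1$ and lie in $J^{-1}(W')$, so they are components of it.

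If (3) failed, $V\cap\{t=0\}$ would lie in $V\cap\{g=0\}$, whose components are special of dimension $l+e-1$. By (1) it would have dimension $e-1$, a contradiction.

In (4) we may assume that $V'$ is irreducible, of dimension $l+e'$. Let $Z=J^{-1}(W)$, and let $Z'$ be the analogous germ for $V'$. By Lemma \ref{algebra}(2), $Z\times_{\C^l}Z'$ is the zero set of a subset of $\QQ^r$. Its fibre over $t=0$ has dimension at most $e+e'$, so its dimension is at most $l+e+e'$. Every component of $V\times_{\C^l}V'$ has at least this dimension, and is therefore a component of $Z\times_{\C^l}Z'$.
\end{proof}

The next lemma deals with ramification. It is the only step that raises the order of the multijet.

\begin{lem}\label{ram}
Let $V\subset(\Y^k,\q)$ be $r$-special of pure dimension $l+e$, with $r\le n$, and let $g_1,\dots,g_e\in\QQ^r$. Let $\Sigma\subset V$ be the analytic set where $(t,g_1,\dots,g_e):V\to\C^{l+e}$ is not a local isomorphism. If $\Sigma$ is nowhere dense in $V$, then its components of dimension $l+e-1$ are $(r+1)$-special.
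\end{lem}

\begin{proof}
Let $\Sigma'$ be such a component, and let $V'$ be a component of $V$ containing it. Let $W$ be the smallest algebraic set defined over $\Q$ with $V\subset J^{-1}(W)$, where $J=J^r$. By the previous proof, applied to each component of $V$, it has pure codimension $c=nk-e$.

By \eqref{dim} applied to $\Sing W$, and by Lemma \ref{special}(1), there are points of $V'\cap\{t=0\}$, arbitrarily close to $\q$, which $J$ sends to smooth points of $W$. At these points $J|_{t=0}$ is transverse to $W$. The ideal of $W$ is generated by finitely many polynomials over $\Q$. Composing $c$ of them with $J$, we obtain $\gamma_1,\dots,\gamma_c\in\QQ^r$ which vanish on $V$ and whose differentials in $\xi$ are independent at a general point of $V'$. By Lemma \ref{algebra}(3),
$$
\delta=\det\frac{\partial(\gamma_1,\dots,\gamma_c,g_1,\dots,g_e)}{\partial\xi}\in\QQ^{r+1}.
$$

Consider a point of $V$ where the differentials of the $\gamma_j$ in $\xi$ are independent. Near it, $\{\gamma=0\}$ is a manifold of dimension $l+e$ containing $V$, so it coincides with $V$. The point then belongs to $\Sigma$ if and only if $\delta$ vanishes at it.

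It follows that $\Sigma\subset\{\delta=0\}$, and that $\delta$ is not identically zero on $V'$. By dimension, $\Sigma'$ is a component of $V'\cap\{\delta=0\}$, and Lemma \ref{special}(2) applies.
\end{proof}

\begin{prop}\label{tower}
The map $F$ is finite. After replacing $f$ by $Af$ for a suitable $A\in GL_{n+1}(\Q)$, the hypersurface $\V=F(\X)$ is Zariski equisingular in the coordinates $y$.
\end{prop}

\begin{proof}
By \eqref{dim} with $k=r=1$, the $n+1$ functions $u_j$ have no common zero on $E$. Hence $f^{-1}(0)=T$ and $F$ is finite.

For any $k$, define
$$
\pi_i:\Y^k\to\C^l\times\C^i,\qquad \pi_i=(t,\varphi_1,\dots,\varphi_i),
$$
where the $\varphi_j$ are evaluated at the first point $\xi_1$. Put $k_i=2^{n+1-i}$ and $r_i=n+2-i$. By descending induction on $i=n+1,\dots,1$, we construct a representative $D_i\subset B_i$ of the discriminant, with $B_i$ a polydisc, and a locally closed analytic subset $V_i\subset\Y^{k_i}$ such that:
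\begin{itemize}
\item[(a)] $\pi_i$ maps $V_i$ properly onto $D_i$, and the fibre $K_i\subset V_i$ over the origin is contained in $E^{k_i}$;
\item[(b)] every irreducible component of $V_i$, and also its image, has dimension $l+i-1$;
\item[(c)] the germ of $V_i$ at each point of $K_i$ is $r_i$-special.
\end{itemize}
These properties persist when $B_i$ is shrunk. By properness, a statement which holds near $K_i$ holds on all of $V_i$ after shrinking. We start with $V_{n+1}=\Y$, and we stop if some $D_i$ is empty. Assume that $V_i$ has been constructed.

\medskip
{\it Step 1: Condition $(Z_i)$.}

By Lemma \ref{special}(1), $V_i\cap\{t=0\}$ has dimension $i-1$ near $K_i$. Hence $D_i\cap\{t=0\}$ is a proper subgerm of $(\C^i,0)$, and some line defined over $\Q$ meets it only at the origin. A rational linear change of $\varphi_1,\dots,\varphi_i$ makes this line the $y_i$-axis. The change preserves the genericity, the algebras $\QQ^r$ and the conditions $(Z_j)$ for $j>i$.

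Let $C$ be a component of the germ of $V_i\cap\{\varphi_1=\dots=\varphi_{i-1}=0\}$ at a point of $K_i$. It is special by Lemmas \ref{algebra}(1) and \ref{special}(2). By the choice of the axis, $\varphi_i$ vanishes on $C\cap\{t=0\}$. By Lemma \ref{special}(3), it vanishes on $C$. This proves $(Z_i)$.

If $i=1$ we are done. Otherwise, we choose $B_i$ as a product of $B_{i-1}$ and a disc, so that $D_i\to B_{i-1}$ is proper and finite and has only the origin over the origin.

\medskip
{\it Step 2: Construction of $V_{i-1}$.}

The map $\pi_{i-1}:V_i\to B_{i-1}$ is proper. By (b), the set $\Sigma\subset V_i$ where it is not a local isomorphism is nowhere dense. Put
$$
M=\{(p,p')\in V_i\times_{\C^l}V_i:\pi_i(p)=\pi_i(p')\}\subset\Y^{2k_i},
$$
and embed $\Sigma$ diagonally in $M$. Both sets are proper over $B_{i-1}$, and their fibres over the origin lie in $K_i\times K_i$.

Among the irreducible components of $\Sigma$ and those of $M$, take the ones which have dimension $l+i-2$ and which $\pi_{i-1}$ maps onto a component of $D_{i-1}$. Let $V_{i-1}$ be their union. To obtain (a) and (b), we only have to show that every component $D'$ of $D_{i-1}$ is reached.

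If $D'\subset\pi_{i-1}(\Sigma)$, this follows from Remmert's proper mapping theorem, because $\dim\Sigma\le l+i-2=\dim D'$.

Otherwise, choose a point $w\in D'$ outside $\pi_{i-1}(\Sigma)$ and outside the other components of $D_{i-1}$. Over a small ball around $w$, the set $V_i$ is a disjoint union of finitely many sheets. The restrictions of $\varphi_i$ to the sheets define holomorphic functions $\theta_1,\dots,\theta_s$ on the ball, and $D_i$ is the union of their graphs. Since $w\in D_{i-1}$, there are $\alpha,\beta$ with $\theta_\alpha(w)=\theta_\beta(w)$ and $\theta_\alpha\not\equiv\theta_\beta$. The hypersurface $\{\theta_\alpha=\theta_\beta\}$ is contained in $D_{i-1}$, hence in $D'$.

The open part of $M$ lying in the product of the sheets $\alpha$ and $\beta$ is mapped isomorphically onto this hypersurface. So a component of $M$ meeting this open part has dimension $l+i-2$. Its image is an irreducible analytic set containing an open piece of $D'$, and therefore equals $D'$.

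\medskip
{\it Step 3: Property {\rm(c)}.}

The germs of $M$ at points of $K_i\times K_i$ are $r_i$-special, by Lemma \ref{special}(4) and (2). The components of dimension $l+i-2$ of the germs of $\Sigma$ at points of $K_i$ are $(r_i+1)$-special, by Lemma \ref{ram}. The diagonal image of such a component $\Sigma'$ is cut out in $\Sigma'\times_{\C^l}\Sigma'$ by differences of coordinates, so it is $(r_i+1)$-special too. Since $2k_i=k_{i-1}\le2^n$ and $r_i+1=r_{i-1}\le n+1$, the induction is complete.
\end{proof}

\begin{thm}\label{main}
Let $(\X,0)$ be a family of isolated singularities of dimension $n$ which has a simultaneous resolution. Then there is a finite map
$$
F=(t,f):(\X,0)\to(\C^l\times\C^{n+1},0),\qquad f^{-1}(0)=T,
$$
such that:
\begin{enumerate}
\item $F$ and each $f_t$ are bimeromorphic onto their images;
\item the family of hypersurfaces $\V=F(\X)$ is generically Zariski equisingular.
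\end{enumerate}
In particular, if $\X$ is normal, it is the normalization of $\V$. Any generic $f$ has these properties, and hence so does almost every $f\in H^{n+1}$.
\end{thm}

\begin{proof}
Let $f$ be generic; such maps exist by Proposition \ref{exist}. We have seen that $f^{-1}(0)=T$ and that $F$ is finite.

By Lemma \ref{bijet}(1), there is a dense set of points $x\in X_0\setminus\{0\}$ at which $f_0$ is an immersion and $f_0^{-1}(f_0(x))=\{x\}$. Over a neighbourhood of the image of such a point, $F$ is an isomorphism onto $\V$. So the analytic subset of $\V$ over which $F$ is not an isomorphism meets $\{t=0\}$ in dimension less than $n$. By semicontinuity, the same holds for all small $t$. This proves (1).

For (2), fix $d$ and add $\psi\in(\mathcal P_d,\mathrm{id})$ to the parameters. The enlarged family $\mathcal P_d\times\X$ has the product resolution. The components of $\psi\circ f$ lie in $I^m$, because $\psi(0)=0$. Its special member is $f_0$, so it is generic. By Proposition \ref{tower}, for some $A\in GL_{n+1}(\Q)$ the images of the maps $A\psi\circ f_t$ form a Zariski equisingular family with parameters $(\psi,t)$. We conclude by Lemma \ref{open}(2), with $\psi_0=A$.
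\end{proof}

\section{Application: maps from a surface to the plane}

Let $(X,0)$ be an ICIS of dimension 2, and let $(\X,0)\subset(\C\times\C^N,0)$ be a flat deformation of it containing $T$. We assume that it is \emph{good}, that is, $X_t\setminus\{0\}$ is smooth in a fixed representative. The space $\X$ is then normal.

For a finite map $g_0:(X,0)\to(\C^2,0)$, the critical curve $S$ is defined by the Jacobian determinant, and the discriminant $\Delta=g_0(S)$ by the Fitting ideal. By \cite[Lemma 3.1]{NOT}, three conditions are equivalent: $g_0$ is $\mathscr A$-finite; $\Delta$ is reduced; $S$ is reduced and $g_0|_S$ is one-to-one. An unfolding $G=(t,g_t):\X\to\C\times\C^2$ is \emph{topologically trivial} if homeomorphisms of the source and of the target, equal to the identity for $t=0$, transform it into $\mathrm{id}\times g_0$.

We use the following two results.

\begin{thm}[{\cite[Theorem 6.4]{La}}]\label{laufer}
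Let $\X$ be a flat deformation of a normal Gorenstein surface singularity such that all the germs $(X_t,0)$ are homeomorphic. Then there is a proper map $\rho:\Y\to\X$ such that $\Y$ is flat over the parameter space, each $Y_t\to X_t$ is a resolution, and the reduced exceptional curves form a locally trivial deformation.
\end{thm}

\begin{thm}[\cite{PP2}]\label{lip}
A family of surfaces in $\C^3$, with isolated singularities or not, which is Zariski equisingular in generic linear coordinates is bi-Lipschitz trivial.
\end{thm}

We also use a standard fact about branched coverings. Let $\nu:Z\to B$ be a finite map with $Z$ normal, and let $C\subset B$ be a closed set whose preimage has topological codimension at least 2. Then $\nu^{-1}(C)$ does not separate $Z$ locally, so $\nu$ is the Fox completion of its restriction to $Z\setminus\nu^{-1}(C)$. Completions are unique \cite{Fox}. Hence a homeomorphism between two such restrictions, which covers a homeomorphism of the bases, extends to a homeomorphism of the normal spaces.

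\begin{thm}\label{surfaces}
For a good deformation $(\X,0)$ of an ICIS of dimension $2$, the following conditions are equivalent:
\begin{enumerate}
\item $\X$ is topologically trivial;
\item $\X$ has a simultaneous resolution;
\item $\X$ is the normalization of a generically Zariski equisingular family of surfaces in $\C^3$;
\item $\X$ is the normalization of a bi-Lipschitz trivial family of surfaces in $\C^3$;
\item some $\mathscr A$-finite germ $(X,0)\to(\C^2,0)$ has an unfolding on $\X$ with $\mu(\Delta_t)$ constant;
\item some $\mathscr A$-finite germ $(X,0)\to(\C^2,0)$ has a topologically trivial unfolding on $\X$.
\end{enumerate}
Conditions {\rm(1)--(4)} are also equivalent if $(X,0)$ is only assumed normal and Gorenstein.
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. If $X$ is smooth, we blow up $T$. Otherwise, take $\rho$ from Theorem \ref{laufer}. The singular points of the exceptional curves form equisingular families of plane curve germs. After blowing up finitely many sections, the exceptional divisor $\bigcup\mathcal E_j$ has relative simple normal crossings. The intersection matrix of the special fibre is negative definite. So there are integers $a_j>0$ such that $\mathcal L=\mathscr O(-\sum a_j\mathcal E_j)$ has positive degree on each component of $E$, and $\mathcal L$ is $\rho$-ample near the origin. Since $\X$ is normal, $I=\rho_*\mathcal L^{b}$ is an ideal, and $\rho$ is its blow-up for $b$ large.

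The implications $(2)\Rightarrow(3)$ and $(3)\Rightarrow(4)$ are Theorems \ref{main} and \ref{lip}.

$(4)\Rightarrow(1)$. Let $\Psi:\C\times\V_0\to\V$ be a trivialization, and put $C=\Sing\V\cup\Psi(\C\times\Sing\V_0)$. Over the complement of $C$, the normalizations of both sides are homeomorphisms. By the fact above, $\Psi$ lifts to a homeomorphism between the normalizations, and this trivializes $\X$.

$(2)\Rightarrow(5)$. Take a generic $f$ for which $\V$ is Zariski equisingular in the coordinates $y$, as in Proposition \ref{tower}, and put $G=(t,\varphi_1,\varphi_2)$. This map is finite by $(Z_3)$. By Lemma \ref{bijet}(2), the critical curve of $g_0$ is generically reduced. It is a complete intersection, so it is reduced. By the same lemma, $g_0$ is generically one-to-one on this curve germ, hence one-to-one. So $g_0$ is $\mathscr A$-finite, and $\Delta_0$ is reduced. The Fitting ideal commutes with base change, so $\Delta(G)$ and the $\Delta_t$ are reduced too.

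Over the complement of $D_2$, the hypersurface $\V$ is smooth and unramified. There the normalization $F$ is an isomorphism, and $G$ is unramified. Thus $\Delta(G)$ is a union of components of $D_2$. By Lemma \ref{open}(1), it is a Zariski equisingular family of plane curves, and $\mu(\Delta_t)$ is constant.

$(5)\Rightarrow(6)$. This is the usual covering argument, as in \cite{V}. A $\mu$-constant family of plane curves has an ambient topological trivialization. It identifies $G$, off the discriminant, with a covering of the product of a disc and the complement of $\Delta_0$ in a ball. Such a covering is isomorphic to the product of the disc with its fibre over $t=0$. The isomorphism extends to a homeomorphism between the normal spaces $\X$ and $\C\times X$.

Finally, $(6)\Rightarrow(1)$ holds by definition.
\end{proof}

The proof of $(5)\Rightarrow(6)$ trivializes the given unfolding, so it also answers the question in \cite[Remark 5.7]{NOT}.

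The preprint \cite{O} proves that every 1-parameter family of isolated surface singularities in $\C^3$ with constant Milnor number is topologically trivial. We use it only in the next statement.

\begin{cor}
A good $1$-parameter family of isolated surface singularities in $\C^3$ has constant Milnor number if and only if it is the normalization of a generically Zariski equisingular family of surfaces in $\C^3$.
\end{cor}

\begin{proof}
A good topologically trivial family has constant Milnor number (see the proof of \cite[Proposition 4.5]{NOT}), and the converse is \cite[Theorem 1.1]{O}. Now apply Theorem \ref{surfaces}.
\end{proof}

One cannot avoid the change of model by using special coordinates in the original $\C^3$. Several examples in this direction are collected in \cite[Section 7]{PP1}. For completeness, we give one which can be checked by hand. It places the curve singularity behind the example of \cite{BS2} at three points of the tangent cone.

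\begin{ex}
With indices modulo 3 and $\alpha\in\C$ general, let $\X$ be defined by
$$
\sum_{i=1}^3\bigl(x_i^7x_{i+1}^3+t\,x_i^5x_{i+1}x_{i+2}^4+x_i^4x_{i+2}^6+x_i^{11}\bigr)+\alpha x_1^3x_2^3x_3^4=0.
$$
Blow up $T$, and use the charts $(x_i,x_{i+1},x_{i+2})=(w,wu,wv)$. Give $t,u,v$ the weights $0,2,1$. Near the origin of each chart, the strict transform is
$$
w=-(u^3+tuv^4+v^6)+\text{terms of weight}>6.
$$
Apart from the three vertices, the projectivized tangent cone of $X_0$ meets the coordinate lines transversally. By Bertini's theorem, it is smooth away from the vertices. Hence the blow-up is smooth over the $t$-line and its exceptional curves form an equisingular family. So $\X$ has a simultaneous resolution.

Suppose that $\X$ is Zariski equisingular in some coordinates $(t,y_1,y_2,y_3)$. Choose $i$ such that, for $t=0$, the common kernel of $dy_1,dy_2$ at the origin is not contained in $\{x_{i+1}=0\}$. After a linear change of $y_1,y_2$ depending on $t$, the coefficient of $x_i$ in $y_1$ is 1, and the linear part of $y_2$ is $a(t)x_{i+1}+x_{i+2}$. On the strict transform, $\eta=y_2/y_1$ equals $v$ up to terms of higher weight, and
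$$
y_1=-(u^3+tu\eta^4+\eta^6)+\text{terms of weight}>6.
$$
Substituting $u=\eta^2u'$, we see that the two critical values $\omega_\pm(t,\eta)$ of $y_1$, as a function of $u$, satisfy
$$
\omega_\pm=-\eta^6(1+o(1)),\qquad(\omega_+-\omega_-)^2=\eta^{12}\bigl(-\tfrac{16}{27}t^3+O(\eta)\bigr).
$$
The curves $(y_1-\omega_+)(y_1-\omega_-)=0$ form a union of components of the strict transform of $D_2$ under the blow-up of $T$. Since $D_2$ is an equisingular family of plane curves, they must be equisingular too. But their Milnor number is 11 for $t\ne0$, and is larger or infinite for $t=0$. So no such coordinates exist.
\end{ex}

\section{The weighted homogeneous case}

We finish with a class of families, in any dimension, for which the hypothesis of Theorem \ref{main} can be read from the equations.

Fix positive integer weights $w_1,\dots,w_N$. Let $\X$ be defined by equations $\Phi_j(t,x)=0$, $j=1,\dots,N-n$. Assume that the $\Phi_j(0,x)$ are weighted homogeneous of degrees $d_j$ and define an ICIS. The deformation has \emph{non-negative weight} if every monomial in $x$ which occurs in $\Phi_j$ has weighted degree at least $d_j$.

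\begin{cor}\label{wh}
A deformation of non-negative weight of a weighted homogeneous ICIS of dimension $n\ge2$ is the normalization of a generically Zariski equisingular family of hypersurfaces in $\C^{n+1}$.
\end{cor}

\begin{proof}
The weighted blow-up $\Y'\to\X$ along $T$ is the blow-up of a monomial ideal with zero set $T$. It is the quotient of
$$
\mathcal Z=\{(t,s,x):x\ne0,\ s^{-d_j}\Phi_j(t,s^{w_1}x_1,\dots,s^{w_N}x_N)=0\text{ for all }j\}
$$
by the action of $\C^*$ with weights $0$ on $t$, $-1$ on $s$ and $w_i$ on $x_i$. Since $X_0\setminus\{0\}$ is smooth, $\mathcal Z$ is smooth and $(t,s)$ is a submersion along $t=s=0$.

Take a slice to an orbit at such a point, and linearize the action of its finite stabilizer $\Gamma$, keeping $t$ and $s$ among the coordinates. We find that $\Y'$ is locally isomorphic over $\C^l$ to $\C^l\times(\C^n/\Gamma)$, with exceptional divisor $\{s=0\}$.

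Now apply to $\Y'$ and this divisor a resolution procedure which commutes with smooth morphisms \cite{Te}. Its centres lie over $T$, and locally the result is the product of $\C^l$ with a resolution of the fibre. So we obtain a simultaneous resolution of $\X$. Finally, $\X$ is a complete intersection which is smooth outside $T$, hence normal, and Theorem \ref{main} applies.
\end{proof}

\begin{ex}
Corollary \ref{wh} applies to the family $z^3+tx^4z+y^6+x^6=0$ of \cite{BS2}. It also applies to $z^5+ty^6z+y^7x+x^{15}=0$, which is not even Whitney equisingular \cite{BS1}. By Theorem \ref{lip}, both are normalizations of bi-Lipschitz trivial families of surfaces in $\C^3$.
\end{ex}

\end{document}
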